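\documentclass{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SP}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}_4}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Positively curved $G$-manifolds of minimal dimension]{Positively curved $G$-manifolds\\ of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S15, 53C20, 53C35}

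\begin{document}

\begin{abstract}
For every compact connected Lie group, we determine the least dimension of a closed simply connected positively curved manifold on which it acts isometrically and almost effectively. This dimension is attained by a linear action on a rank one symmetric space, with the single exception of $\SU(3)\times\SO(3)$, up to local isomorphism. For groups without a factor $\E_6$ or $\E_7$, we also classify the actions of minimal dimension up to equivariant diffeomorphism. This answers a question of Grove.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General observations}
Let a compact connected Lie group $G$ act isometrically on a closed manifold $M^n$ of positive sectional curvature. If $G$ is a $k$-torus acting effectively, then $n\geq2k-1$ by the theorem of Grove and Searle~\cite{GS1}, and in the case of equality the action is linear on the universal cover~\cite{GS1,GG}. Grove has asked about the corresponding statement for other groups~\cite[Problem~6]{Gr}:
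\begin{quote}
\emph{Is a simply connected positively curved $G$-manifold of minimal dimension a compact rank one symmetric space with a linear action?}
\end{quote}
Here an action is \emph{linear} if it is equivariantly diffeomorphic to an isometric action on a simply connected compact rank one symmetric space (CROSS) with its standard metric. We consider connected groups and almost effective actions, and we identify $G$ with its finite coverings. Thus only the Lie algebra $\f g$ matters.

\subsection{The minimal dimension}
Let $m(\f g)$ be the least dimension of a CROSS with an almost effective linear $G$-action, and let $r(\f g)$ be the least dimension of a faithful orthogonal representation of $\f g$. Note that $r$ is subadditive, and that $m(\f g)<r(\f g)$ if $\dim\f g\geq2$. Table~1 gives the values for simple Lie algebras.

\begin{thm}\label{main}
Let a compact connected Lie group $G$ act isometrically and almost effectively on a closed simply connected positively curved manifold $M^n$, $n\geq2$. Then
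\[ n\geq m(\f g), \]
unless $\f g=\f{su}_3\oplus\f{su}_2$ and $M$ is the homogeneous Aloff--Wallach space $W^7_{1,1}$.
\end{thm}

For instance, $\E_6$, $\E_7$ and $\E_8$ cannot act non-trivially by isometries on closed positively curved manifolds of dimension less than $52$, $108$ and $247$, respectively.

\begin{table}[h]
\[ \begin{array}{|c|c|c|c|}
\hline
\f g & r(\f g) & m(\f g) & \textsl{Model}\\ \hline
\f{so}_k\ (k=3,\ k\geq5) & k & k-1 & S^{k-1}\\
\f{su}_k\ (k=3,\ k\geq5) & 2k & 2k-2 & \C P^{k-1}\\
\f{sp}_k\ (k\geq3) & 4k & 4k-4 & \Q P^{k-1}\\
\f g_2 & 7 & 6 & S^6\\
\f f_4 & 26 & 16 & \mathbb OP^2\\
\f e_6 & 54 & 52 & \C P^{26}\\
\f e_7 & 112 & 108 & \Q P^{27}\\
\f e_8 & 248 & 247 & S^{247}\\ \hline
\end{array} \]
\begin{center}\sc Table~1: The numbers $r$ and $m$ for simple Lie algebras.\end{center}
\end{table}

\subsection{Rigidity}
Our second result covers the whole range of dimensions in which $G$ is too large to have a fixed point.

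\begin{thm}\label{rigid}
In the situation of Theorem~\ref{main}, assume that $n<r(\f g)$ and that $\f g$ has no ideal $\f e_6$ or $\f e_7$. Then the action is linear, or it is the transitive action of $\SU(3)\times\SO(3)$ on $W^7_{1,1}$ or of $\F$ on $W^{24}=\F/\Spin(8)$.
\end{thm}

\begin{cor}\label{grove}
Grove's question has a negative answer for $\f g=\f{su}_3\oplus\f{su}_2$. It has a positive answer for every other $\f g\neq0$ without an ideal $\f e_6$ or $\f e_7$.
\end{cor}

For groups with a factor $\E_6$ or $\E_7$, Theorem~\ref{main} shows that the minimal dimension is the linear one, but we do not prove that every action in that dimension is linear.

Apart from tori, the closest earlier results are those of Grove and Searle~\cite{GS2}. They classified fixed point homogeneous manifolds and applied this to actions of simple groups, notably the classical ones, in low dimensions. Wilking determined the homotopy type of $M$ when $\rk G\geq n/4+1$ and $n\geq10$~\cite{W2}, and when $\dim G\geq2n-6$~\cite{W3}. These two theorems apply to many of the groups considered here, but they do not determine the action, and their hypotheses fail for $\E_6$, $\E_7$ and $\E_8$ in the dimensions of Table~1.

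\subsection{Outline of the proof}
The aim is to find a normal subgroup with a fixed component whose normal representation is as small as possible. Such a component determines a linear model of dimension $n$ for the whole group. If no normal subgroup has a fixed point, Wilking's isotropy lemma and a rank estimate leave only transitive actions and a few candidates, which mostly involve exceptional groups.

For these we use the idea of Gorodski, Kollross and Wilking~\cite{GKW}: if an element fixes a submanifold of controlled codimension, and few of its conjugates generate the group, then Frankel's theorem produces a fixed point of the group. They apply it to involutions, and for $\F$, $\E_6$, $\E_7$, $\E_8$ it gives fixed points from dimension $96$, $132$, $222$, $396$ on, provided the orbit space has boundary. We apply it to conjugates of a subgroup slightly larger than the principal isotropy group, inside the fixed point set of the latter. This gives the sharp numbers $26$, $54$, $112$, $248$.

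\subsection{The case of $\F$}
To illustrate this, suppose that $\F$ acts with principal isotropy group $\Spin(8)$, and let $\Sigma$ be the corresponding fixed component, of codimension $24$. Each of the three conjugates of $\Spin(9)$ containing $\Spin(8)$ fixes a hypersurface of $\Sigma$, and any two of them generate $\F$. If $n\geq26$, two such hypersurfaces must meet, so $\F$ has a fixed component of codimension $26$.

\subsection{Example}\label{example}
The space $W^7_{1,1}=(\SU(3)\times\SO(3))/\U(2)$ has a positively curved homogeneous metric~\cite{W1}. The isometry algebra of a CROSS of dimension at most $7$ embeds in $\f{so}_8$, where every $\f{su}_3$ has Abelian centralizer. Hence $m(\f{su}_3\oplus\f{su}_2)=8$, attained by $S^8$, and the exception in Theorem~\ref{main} does occur.

\subsection{Structure of the paper}
Section~\ref{prelim} collects known results. The fixed point argument is carried out in section~\ref{gen}, and section~\ref{weights} adds information on $\E_7$ and $\E_8$. Section~\ref{free} treats actions in which no normal subgroup has a fixed point, and section~\ref{standard} treats the others. The main results are proved in section~\ref{proofs}.

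\section{Preliminaries}\label{prelim}

From now on $M$ is a closed connected positively curved $n$-manifold; points and circles are allowed. Actions are isometric and subgroups are closed. Passing to finite coverings, we write compact connected groups as products of a torus and simple groups, and for $n\geq2$ we may lift actions to the universal cover of $M$. This does not change the isotropy algebras. We denote by $H$ the \emph{identity component} of a principal isotropy group of $G$, and by $\f m$ the orthogonal complement of $\f h$ in $\f g$.

By Frankel's theorem~\cite{Fr}, closed totally geodesic submanifolds whose dimensions add up to at least $n$ intersect. By Berger's theorem, a torus acting on $M$ has a fixed point if $n$ is even, and has a subtorus of codimension one with a fixed point if $n$ is odd (see~\cite{GS1}). Applied inductively to slice representations, it shows that the cohomogeneity is at least $\rk G-\rk H-1$~\cite{PS}. Writing $w(\f g)=\dim\f g+\rk\f g$, which is an even number, we obtain
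\begin{equation}\label{rank}
n+1\geq w(\f g)-w(\f h).
\end{equation}

\begin{thm}\label{known}
Let $G$ act almost effectively on a simply connected $M$.
\begin{enumerate}
\item[(a)] \textup{(\cite{WZ})} A transitive action is linear if $n>24$. A non-linear transitive action with $n<r(\f g)$ is one of the two named in Theorem~\ref{rigid}.
\item[(b)] \textup{(\cite{V,GWZ})} An action of cohomogeneity one is linear if $n>13$.
\item[(c)] \textup{(\cite{FGT})} A polar action of cohomogeneity at least two is linear.
\end{enumerate}
In particular, the action is linear if $\rk H=\rk G$ and $n>24$.
\end{thm}

For the last statement, note that $H$ then fixes no non-zero vector of $\f m$, so the component of $M^H$ through a principal point is a section.

Call a non-trivial irreducible module \emph{admissible} if, modulo its kernel, it occurs in the isotropy representation of a homogeneous sphere. The admissible modules are $\R^k$ for $\f{so}_k$; $\C^k$ for $\f{su}_k$ and $\f u_k$; $\Q^k$ for $\f{sp}_k\oplus\f a$ with $\f a\subset\f{sp}_1$; $\R^7$ for $\f g_2$; and $\R^8$ for $\f{so}_7$. Call a subalgebra $\f p\subset\f k$ \emph{admissible} if all non-trivial irreducible submodules of $\f k/\f p$ are.

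Let $p$ be a principal point with $G_p^0=H$, and let $\Sigma$ be the component of $M^H$ through $p$. For every $q\in\Sigma$, the non-trivial part of the $H$-module $T_qM$ is isomorphic to that of $\f m$.

\begin{lem}[Wilking]\label{isotropy}
Assume $G$ is not transitive.
\begin{enumerate}
\item[(a)] The subalgebra $\f h\subset\f g$ is admissible.
\item[(b)] For every non-trivial isotypical component $E$ of $\f m$, there is $q\in\Sigma$ with $E\cap\f g_q\neq0$.
\end{enumerate}
\end{lem}

\Pf Part (a) is the isotropy lemma of~\cite{W3}; see also~\cite[\S2]{GWZ}. Part (b) comes from its proof, which we recall. A geodesic $\gamma$ normal to $Gp$ at $p$ lies in $\Sigma$. The subspaces of type $E$ in $T_{\gamma(t)}M$ form a parallel bundle, invariant under the curvature operator along $\gamma$. The action fields of $E$ are a self-adjoint family of Jacobi fields in this bundle, and they span its fiber at $p$. If no non-zero field of the family had a zero, the Riccati equation would have a solution on all of $\R$. This is impossible in positive curvature. \EPf

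\begin{cor}\label{sphere}
Assume $G$ is not transitive, and let $K$ be a connected normal subgroup. Then $K$ has a fixed point in each of the following cases.
\begin{enumerate}
\item[(a)] $\f k$ is generated by an irreducible non-trivial isotypical component of $\f m$.
\item[(b)] $\f h$ contains a subalgebra $\f k'\subset\f k$ such that $(\f k,\f k')$ is one of
\begin{equation}\label{pairs}
\begin{gathered}
(\f{so}_k,\f{so}_{k-1}),\ (\f{su}_k,\f{su}_{k-1})\ \ (k\geq3),\qquad(\f{sp}_k,\f{sp}_{k-1})\ \ (k\geq2),\\
(\f g_2,\f{su}_3),\qquad(\f{so}_7,\f g_2).
\end{gathered}
\end{equation}
\end{enumerate}
\end{cor}

\Pf In case (a), the algebra $\f g_q$ in Lemma~\ref{isotropy}(b) contains the whole component. In case (b), the principal isotropy algebra of $K$ equals $\f k$ or normalizes $\f k'$. In the latter case we apply (a) to $K$ and the non-trivial part of $\f k/\f k'$. \EPf

\section{Fixed points from generating conjugates}\label{gen}

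In Table~2, $\Spin(8)$ is the regular subgroup, $d$ is the dimension of the non-trivial part of $\f m$, and $c$ is the multiplicity of each of its irreducible summands.

\begin{table}[h]
\[ \begin{array}{|c|c|c|c|c|c|c|}
\hline
K & H & C & d & c & j & d+jc\\ \hline
\SU(3) & T^2 & \U(2) & 6 & 1 & 2 & 8\\
\SP(3) & \SP(1)^3 & \SP(2)\SP(1) & 12 & 1 & 2 & 14\\
\F & \Spin(8) & \Spin(9) & 24 & 1 & 2 & 26\\
\E_6 & \Spin(8) & \Spin(9) & 48 & 2 & 3 & 54\\
\E_7 & \Spin(8) & \Spin(9) & 96 & 4 & 4 & 112\\
\E_8 & T^8 & \SU(2)T^7 & 240 & 1 & 8 & 248\\ \hline
\end{array} \]
\begin{center}\sc Table~2: The group $K$ is generated by $j$ conjugates of $C$ containing $H$.\end{center}
\end{table}

\begin{prop}\label{fixed}
Let $K$ act non-transitively on $M$, with $(K,H)$ as in Table~2. If $n\geq d+jc$, then $M^K$ has a component of codimension at most $d+jc$. For exceptional $K$, its normal representation is the smallest non-trivial representation of $K$.
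\end{prop}

\Pf For each non-trivial irreducible submodule $E'\subset\f m$, the sum $\f h\oplus E'$ is the Lie algebra of a conjugate $C'$ of $C$, and $C'/H$ is a sphere. The identity component of the normalizer of $H$ preserves $\Sigma$, and it permutes the irreducible submodules of each non-trivial isotypical component transitively. (For $\E_6$ and $\E_7$ it acts on the multiplicity spaces as $\SO(2)$ and $\SO(4)$.) By Lemma~\ref{isotropy}(b), every such $C'$ therefore has a fixed point $q\in\Sigma$.

We claim that $\Sigma\cap M^{C'}$ has codimension at most $c$ in $\Sigma$ at $q$. A non-trivial irreducible $C'$-submodule of $T_qM$ containing an $H$-fixed vector is a space of spherical harmonics on $C'/H$, of some degree $k\geq1$. Its $H$-fixed subspace is a line, and it contains the harmonic polynomials of degree $k$ on $E'$. These do not occur in $\f m$ if $k\geq2$. So $k=1$, and each such submodule uses one of the $c$ copies of $E'$. This proves the claim.

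Next, $j$ of the groups $C'$ generate $K$. In the first three rows $C$ is a maximal connected subgroup, and for $\E_8$ we take the simple roots. For $\E_6$ and $\E_7$, we take $j-1$ independent submodules in one isotypical component. The corresponding groups generate $\Spin(10)$ and $\Spin(11)$, respectively. The sum of the other two isotypical components is irreducible under this group and generates $\f k$. So one further $C'$ suffices.

Since $\dim\Sigma=n-d\geq jc$, Frankel's theorem, applied repeatedly in $\Sigma$, shows that these $j$ fixed point sets have a common component of dimension at least $n-d-jc$. It is fixed by $K$. In the last four rows $d+jc=r(\f k)$, which gives the last assertion. \EPf

\section{Weights of $\E_7$ and $\E_8$}\label{weights}

In this section $M$ is simply connected, and $K=\E_7$ or $\E_8$ acts non-trivially, with maximal torus $T$ and Weyl group $\W$. For a weight $\lambda$, or a rational line $\lambda\subset\f t^*$, let $T_\lambda$ be the identity component of its kernel. For a root $\alpha$, the rank one subgroup $S_\alpha$ centralizes $T_\alpha$ and represents the reflection $s_\alpha$. Hence $s_\alpha$ preserves every fixed component of every subtorus of $T_\alpha$.

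Nienhaus~\cite[Theorem~A]{N}, improving on Kennard, Wiemeler and Wilking~\cite{KWW}, proved that each fixed component of an effective $T^4$-action on a closed orientable positively curved manifold has the rational cohomology of a sphere or of a complex or quaternionic projective space. This class of spaces is closed under taking fixed components of tori~\cite{Br}. So the same conclusion holds for all subtori of $T$ of codimension at most three. We combine this with Hsiang's weight systems~\cite{Hs}, following the analysis of the one-skeleton in~\cite{KWW}.

The orbits of $\W(\E_7)$ on lines are the $28$ minuscule lines, the $63$ root lines, and orbits with at least $288$ elements. Those of $\W(\E_8)$ are the $120$ root lines and orbits with at least $1080$ elements.

\begin{lem}\label{odd}
If $n$ is odd, there is a non-zero $\W$-invariant function $\mu$ with finite support, from rational lines in $\f t^*$ to non-negative integers, such that one of the following holds.
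\begin{enumerate}
\item[(i)] $M^T$ has a component with exactly $\mu(\lambda)$ normal weights on each line $\lambda$, counted with complex multiplicity.
\item[(ii)] $M^T$ is empty, $n+1=2\sum\mu(\lambda)$, and $T_\lambda$ has a fixed component of dimension $2\mu(\lambda)-1$ whenever $\mu(\lambda)>0$.
\end{enumerate}
\end{lem}

\Pf The fixed components of subtori of codimension at most three are odd-dimensional rational spheres. The fixed point set of a torus in such a space is empty or connected. If $F$ is a component of $M^T$, then $F$ and $s_\alpha F$ lie in one component of $M^{T_\alpha}$, so they coincide. This gives (i).

Let $M^T=\varnothing$, and consider the pairs $(\lambda,N)$, where $N$ is a component of $M^{T_\lambda}$. They exist by Berger's theorem. Call $(\lambda,N)$ and $(\lambda',N')$ equivalent if $N$ and $N'$ lie in one fixed component of $(T_\lambda\cap T_{\lambda'})^0$. This relation is transitive. Indeed, a chain of three pairs lies in one fixed component of a subtorus of codimension at most three, and there the fixed point sets of tori are connected. The same reasoning, applied to $(T_\lambda\cap T_\alpha)^0$, shows that every pair is equivalent to its image under $s_\alpha$.

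Fix an equivalence class. It is $\W$-invariant and contains at most one pair $(\lambda,N_\lambda)$ for each $\lambda$. Put $2\mu(\lambda)=\dim N_\lambda+1$ if there is such a pair, and $\mu(\lambda)=0$ otherwise. Fix $\lambda$ with $\mu(\lambda)>0$. For a subtorus $S\subset T_\lambda$ of codimension one, let $Q_S\supset N_\lambda$ be its fixed component. Borel's formula in $Q_S$ gives
\[ \dim Q_S-\dim N_\lambda=2\sum_{\nu\neq\lambda,\ T_\nu\supset S}\mu(\nu). \]
Summing over $S$ yields $n-\dim N_\lambda=2\sum_{\nu\neq\lambda}\mu(\nu)$, which is (ii). \EPf

\begin{cor}\label{e7}
If $\E_7$ has no fixed point and $n$ is odd with $57\leq n\leq111$, then $n=111$.
\end{cor}

\Pf The support of $\mu$ has at most $56$ elements, so it consists of the minuscule lines. In case (i), no root would be a weight at a $T$-fixed point, so its orbit would be a point. Hence (ii) holds, and $56$ divides $n+1$. \EPf

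\begin{prop}\label{e8}
Let $K=\E_8$, and assume that all fixed components of subtori have codimension at most $257$. Then $H$ is a maximal torus.
\end{prop}

\Pf We first find a component $F$ of $M^T$ with exactly one normal weight on each root line, and no others.

Let $n$ be odd. In case (i) of Lemma~\ref{odd}, the bound on the codimension gives what we want. In case (ii), it forces $\mu$ to be $1$ on the root lines and $0$ elsewhere. Then $T_\alpha$ has a fixed component which is a circle. The group $S_\alpha$ acts trivially on this circle, so $T$ fixes it, a contradiction.

Let $n$ be even. We need a standard fact (compare~\cite{Hs}). Let a torus act on an even-dimensional closed manifold $Q$ whose rational cohomology has one generator. Lift the generator to an equivariant class $x$, and let $x_F$ be its restriction to a point of the fixed component $F$. The equivariant Thom class of $F$ is a polynomial in $x$. This polynomial vanishes at $x_{F'}$ for $F'\neq F$, and its value at $x_F$ is the product $e_F$ of the normal weights. Hence
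\begin{equation}\label{divide}
\text{the $x_F$ are distinct, and $\prod_{F'\neq F}(x_F-x_{F'})$ divides $e_F$.}
\end{equation}
In particular there are at most $\frac12\codim_QF$ components $F'\neq F$. Moreover, each $x_F-x_{F'}$ is divisible by a weight $\lambda$. By~\eqref{divide} for $T_\lambda$, the components $F$ and $F'$ then lie in one fixed component of $T_\lambda$.

Call two components of $M^T$ equivalent if they lie in one fixed component of some $T_\lambda$. The preceding remark, applied to fixed components of subtori of codimension two, shows that this relation is transitive. Every component $F$ is equivalent to $s_\alpha F$, and its class has at most $1+\frac12\codim F$ elements. So the stabilizer $\W_F$ has index at most $129$ in $\W$. By the list of maximal subgroups of $O_8^+(2)$~\cite{At}, either this index is at most two, or $\W_F=\W(\E_7)\times\mathbb Z_2$ is the stabilizer of a root line $\R\theta$. The set of lines spanned by normal weights at $F$ is $\W_F$-invariant and has at most $128$ elements. In the first case, $F$ is therefore as desired.

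To exclude the second case, choose orthogonal roots $\alpha$, $\beta$, both at angle $\pi/3$ with $\theta$. The fixed component $Q\supset F$ of $(T_\alpha\cap T_\beta)^0$ contains the four distinct components $F$, $s_\alpha F$, $s_\beta F$, $s_\alpha s_\beta F$. So $Q$ is not a rational sphere, and $x$ has degree $2$ or $4$. We choose $x$ in the equivariant cohomology of $S_\alpha\times S_\beta$. Then $x_F$ is a linear or quadratic form in $\alpha$ and $\beta$, and $x_{sF}=s\,x_F$ for $s\in\langle s_\alpha,s_\beta\rangle$. These four forms are distinct, so $x_F=a\alpha+b\beta$ with $ab\neq0$. By~\eqref{divide}, both $\alpha$ and $a\alpha+b\beta$ are proportional to normal weights at $F$.

The $\W_F$-orbit of $\R\alpha$ has $56$ elements. The projections of $\alpha$ and $\beta$ to $\theta^\perp$ span two minuscule lines of $\E_7$. Any two minuscule lines make the angle $\arccos\frac13$, so no three are coplanar. Thus the projection of $a\alpha+b\beta$ does not lie on a minuscule line. Either it spans a line whose orbit has at least $288$ elements, or it is proportional to a root. In the latter case $a+b\neq0$, because $\alpha-\beta$ is not proportional to a root, and the orbit of $\R(a\alpha+b\beta)$ has $126$ elements. Altogether we have found more than $128$ lines, a contradiction.

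Now let $F$ be as claimed. No $S_\alpha$ fixes $F$ pointwise, since it would then act non-trivially on the two-dimensional normal space of $F$ in $M^{T_\alpha}$. So some $p\in F$ has $K_p^0=T$. The orbit $Kp$ has dimension $240=\codim F$, so $T$ acts trivially on its normal space. Hence $H=T$. \EPf

\section{Actions without fixed normal subgroups}\label{free}

In this section we consider the condition
\begin{center}
$(*)$\quad no non-trivial connected normal subgroup of $G$ has a fixed point.
\end{center}

\begin{prop}\label{base}
Assume $(*)$ and $n<r(\f g)$. Then $G$ is transitive, or $(\f g,n)$ is one of
\begin{gather*}
(\f f_4,25),\quad(\f e_6,52),\quad(\f e_6,53),\quad(\f e_6\oplus\R,53),\quad(\f e_7,108),\quad(\f e_7,110),\\
(\f e_7\oplus\f l,111)\ \text{with}\ \f l\subset\f{su}_2,\quad(\f e_8,247),
\end{gather*}
and the exceptional factor has connected principal isotropy group as in Table~2.
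\end{prop}

By Theorem~\ref{known}(a), it follows that $r(\f g)-n\leq2$, with three exceptions:
\begin{equation}\label{defect}
\text{$\SP(k)$ on $\Q P^{k-1}$ ($k\geq3$),\qquad $\F$ on $\mathbb OP^2$,\qquad $\E_7$ with $n=108$,}
\end{equation}
where $r(\f g)-n=4$, $10$, $4$, respectively. We begin with an algebraic lemma.

\begin{lem}\label{adm}
Let $\f p$ be a proper admissible subalgebra of $\f k=\f f_4$, $\f e_6$ or $\f e_7$. Then $w(\f p)\leq26$, or $\f p$ is the regular $\f{so}_8$.
\end{lem}

\Pf Any two non-zero commuting ideals of $\f p$ act non-trivially on some common irreducible summand of $\f k$. Otherwise the non-trivial parts of $\f k$ for these two ideals would commute, and each would generate a proper ideal of $\f k$. So if $\f p$ has an ideal $\f g_2$ or $\f{so}_k$ with $k\geq7$, it equals that ideal. If it has an ideal $\f{su}_3$ or $\f{su}_4$, the complement is Abelian. This gives $w(\f p)\leq26$ when $\f p$ has an ideal $\f g_2$, $\f{so}_7$, $\f{su}_3$ or $\f{su}_4$.

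If all simple ideals have rank one, then $w(\f p)\leq26$ unless $\f p=\f{su}_2^7\subset\f e_7$. This subalgebra is not admissible, because four of its ideals act non-trivially on each summand of $\f k/\f p$.

It remains to consider an ideal $\f p_1=\f{su}_k$ ($k\geq5$), $\f{sp}_k$ ($k\geq2$) or $\f{so}_k$ ($k\geq8$). The coroot of a long root of $\f p_1$ has only the eigenvalues $0,\pm1$ on $\f k/\f p_1$. Therefore the long root subalgebras of $\f p_1$ are long root subalgebras of $\f k$. In particular, $\f p_1=\f{so}_8$ is regular.

Under two commuting long root subalgebras, $\f k=\f f_4$, $\f e_6$, $\f e_7$ contains the module $\R^4$ of their sum $\f{so}_4$ with multiplicity $5$, $6$, $8$, respectively. Their centralizer acts on these copies with kernel $0$, $\R$, $\f{su}_2$. Let $\f p_1$ be $\f{su}_k$, $\f{sp}_k$ with $k\geq3$, or $\f{so}_k$ with $k\geq9$. Take the roots $e_1-e_2$ and $e_3-e_4$; $2e_1$ and $2e_2$; or $e_1+e_2$ and $e_3+e_4$. Then $\R^4$ does not occur in $\f k/\f p_1$, and it occurs $2$, $1$ or $4$ times in $\f p_1$, a contradiction. Finally, for $\f p_1=\f{sp}_2$ the module $\R^4$ occurs only in $\f p_1$ and in summands $\R^5$. The other ideals of $\f p$ act trivially on these, so $w(\f p)\leq16$. \EPf

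\medskip

\emph{Proof of Proposition~\ref{base}.} We use induction on $\dim G$. We may assume that $G$ is not transitive and that $M$ is simply connected. Write $G=Z\times K_1\times\cdots\times K_s$, with $Z$ a torus and the $K_i$ simple. By $(*)$ and Berger's theorem, $\dim Z\leq1$, and $Z$ is trivial if $n$ is even.

\subsection{A factor $\E_8$}
Suppose $G=\E_8\times L$. The group $L$ acts on every fixed component $N$ of a subtorus of $\E_8$, and this action satisfies $(*)$. By induction $\dim N\geq r(\f l)-10$. Since $n\leq247+r(\f l)$, we have $\codim N\leq257$. By Proposition~\ref{e8}, the connected principal isotropy group of $\E_8$ is $T^8$, and then $n\leq247$ by Proposition~\ref{fixed}. By Theorem~\ref{known}, the $\E_8$-action is linear, so it is the adjoint action on $S^{247}$. The subgroup $\E_7\U(1)$ has exactly two fixed points, and $L$ fixes them. Hence $L$ is trivial.

From now on there is no factor $\E_8$.

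\subsection{The basic inequality}
Let $\f p_i$ be the projection of $\f h$ to $\f k_i$. It is admissible by Lemma~\ref{isotropy}(a). Call a simple ideal of $\f h$ \emph{diagonal} if it projects non-trivially to $l\geq2$ of the $\f k_i$. Its adjoint module then occurs in $\f m$, so it is isomorphic to $\f{su}_2$. Let $a_i$ be the number of diagonal ideals projecting non-trivially to $\f k_i$, and put
\[ b_i=w(\f k_i)-w(\f p_i)+2a_i. \]
Let $t$ be the codimension of the center of $\f h$ in the center of $\f z\oplus\f p_1\oplus\cdots\oplus\f p_s$. Then $t\geq\dim Z$, by $(*)$. If $t=0$, then $\f h$ contains the centers of all $\f p_i$. A diagonal ideal contributes $4(l-1)\geq2l$ to $\sum w(\f p_i)-w(\f h)$. So~\eqref{rank} gives
\begin{equation}\label{basic}
n+1\geq\sum b_i+2t+e,
\end{equation}
where $e=2$ if some diagonal ideal has $l\geq3$, and $e=0$ otherwise.

Call $K_i$ \emph{special} if $(\f k_i,\f h\cap\f k_i)$ appears in Table~2. We claim:
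\begin{enumerate}
\item[(i)] If $\f k_i=\f{su}_2$, then $b_i\geq2$.
\item[(ii)] If $\f k_i=\f{su}_3$, then $b_i\geq6$, with equality only if $\f p_i=\f t^2$ or $\f u_2$.
\item[(iii)] In all other cases, $K_i$ is special or $b_i\geq r(\f k_i)+2$.
\end{enumerate}
By $(*)$ and Corollary~\ref{sphere}(b), $\f h$ contains neither $\f k_i$ nor a subalgebra $\f k'$ from~\eqref{pairs}. This gives (i). It also gives (ii), since $\f{so}_3\subset\f{su}_3$ is not admissible and an ideal $\f{su}_2$ of $\f p_i$ must come from a diagonal ideal. For $\f f_4$, $\f e_6$ and $\f e_7$, where $w(\f k_i)=56$, $84$ and $140$, (iii) follows from Lemma~\ref{adm}.

For the remaining algebras we use the lists of maximal subalgebras~\cite{D}. A proper subalgebra with $w(\f k_i)-w(\f p_i)\leq r(\f k_i)+1$ either contains some $\f k'$ from~\eqref{pairs}, or is one of
\[ \f u_2\subset\f{sp}_2,\quad\f{so}_4\subset\f g_2,\quad\f u_3\subset\f{sp}_3,\quad\f{sp}_2^2\subset\f{sp}_4,\quad\f{sp}_1^3\subset\f{sp}_3. \]
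If $\f p_i\supset\f k'$, then $\f k'$ comes from a diagonal ideal. Thus $\f k_i=\f{sp}_2$, all ideals $\f{sp}_1$ of $\f p_i$ come from diagonal ideals, and $b_i\geq8$. The first four displayed pairs are symmetric of higher rank, hence not admissible. In the last one, $K_i$ is special or $b_i\geq14$. This proves the claim.

\subsection{No factor is special}
Let $R$ be the sum of the $r(\f k_i)$ over the factors of rank at least two, plus twice the number of factors of rank one. Recall that $\f{su}_2\oplus\f{su}_2=\f{so}_4$, $\f u_2\subset\f{so}_4$ and $\f u_3\subset\f{so}_6$. Hence $r(\f g)\leq R+2$, and $r(\f g)\leq R+1$ if $Z$ is trivial or there is a factor $\SU(3)$.

If $\sum b_i+e\geq R+2$, then~\eqref{basic} gives $n\geq R+1+2\dim Z\geq r(\f g)$, contrary to our assumption. So $e=0$, and every factor is $\SU(2)$ with $b_i=2$ or $\SU(3)$ with $b_i=6$.

Suppose $K_1=\SU(3)$. Then $t=0$, for otherwise $n\geq R+1\geq r(\f g)$. So $\f h$ contains the center of $\f p_1$. Since $K_1$ is not special, $\f p_1=\f u_2$. The orthogonal complement of $\f p_1$ in $\f k_1$ is then an irreducible isotypical component of $\f m$. It generates $\f k_1$, so Corollary~\ref{sphere}(a) contradicts $(*)$.

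Thus all $K_i$ have rank one. A diagonal ideal would give the pair $(\f{so}_4,\f{so}_3)$ in~\eqref{pairs}. So $\f h$ is Abelian, all $\f p_i$ are one-dimensional, and $\dim G/H=2s+t$. If $t=0$, we get the pair $(\f{so}_3,\f{so}_2)$. Hence $t\geq1$. As $G$ is not transitive, $n\geq2s+2=R+2\geq r(\f g)$, again a contradiction.

\subsection{A factor is special}
Write $G=K_1\times L$ with $K_1$ special. By Proposition~\ref{fixed}, $n<d+jc$.

In the first three rows of Table~2, the manifold $\Sigma$ associated to the $K_1$-action is then a circle. The subgroup $C$ fixes a finite non-empty subset of it, which $L$ fixes pointwise. So $L$ is trivial and $n=d+1$. This is less than $r(\f g)$ only for $\F$.

If $K_1=\E_6$, then $b_1=52$ and $n\leq53$. If $K_1=\E_7$, then $b_1=108$ and $n\leq111$. By~\eqref{basic}, the sum $\sum_{i\geq2}b_i+2t$ is at most $2$ or $4$, respectively. So $L$ has at most two simple factors, all of rank one. If it has two, then $t=0$ and $b_2=b_3=2$. This gives one of the pairs $(\f{so}_3,\f{so}_2)$ or $(\f{so}_4,\f{so}_3)$, which is impossible. If it has one and $b_2=2$, then $\f p_2$ is a line, and Corollary~\ref{sphere}(a) applies to its orthogonal complement in $\f k_2$. Three possibilities remain:
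\begin{enumerate}
\item[(a)] $\f l=0$ and $n\geq b_1-1$;
\item[(b)] $\f l=\R$, $n$ is odd and $n\geq b_1+1$;
\item[(c)] $K_1=\E_7$, $\f l=\f{su}_2$ and $n=111$.
\end{enumerate}
An action of $\E_6$ with $n=51$ would have cohomogeneity one and thus be linear, which is impossible. For $\E_7$, Corollary~\ref{e7} excludes $n=107$ and $n=109$. This leaves the list in the statement. \EPf

\section{Standard fixed components}\label{standard}

Call a representation of a circle or of a simple group \emph{standard} if it is transitive on the unit sphere, or if it is the smallest non-trivial representation of $\F$, $\E_6$, $\E_7$ or $\E_8$. A \emph{standard fixed component} is a fixed component of a circle or simple normal subgroup of $G$ whose normal representation is standard.

\begin{lem}\label{rep}
Let $V$ be an almost faithful representation of a compact connected group $G'$, which is a sum of non-trivial irreducible representations $V_i$. Assume $\dim V\leq r(\f g')+1$. Then for each $i$ there is a normal subgroup $K_i$ which acts on $V_i$ by a standard representation, and trivially on the other summands.
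\end{lem}

\Pf Let $\f a$ be the kernel of $\f g'$ on the sum of the other summands. Then $r(\f g')\leq r(\f a)+\dim V-\dim V_i$, so $\dim V_i\leq r(\f a)+1$. Thus $\f a\neq0$. As an $\f a$-module, $V_i$ is faithful and isotypical, hence irreducible. If $\f a$ is Abelian, we are done.

Otherwise, choose a simple ideal $\f k\subset\f a$ whose irreducible constituent $U$ in $V_i$ has the largest dimension. Write $V_i=U\otimes_\K\K^a$, where $\K$ is the commuting field of $U$. The complementary ideal acts faithfully on $\K^a$, so
\[ a\dim U\leq r(\f k)+a\dim\K+1. \]
If $a\geq2$, this forces $\dim U\leq4$, so all simple ideals of $\f a$ have rank one. But the only faithful irreducible modules of such an algebra of dimension at most $r(\f a)+1$ are $\R^3$ and $\Q$, for which $a=1$. Thus $V_i=U$, and the complementary ideal is contained in $\operatorname{Im}\K$. So $\dim U-r(\f k)$ is at most $1$, $3$ or $4$ for $\K=\R$, $\C$ or $\Q$. By Weyl's dimension formula, all such representations are standard. \EPf

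\begin{prop}\label{exist}
Let $G=G'\times G''$ act almost effectively with $n<r(\f g)$. Assume $G'$ is non-trivial and maximal among the connected normal subgroups with a fixed point. Let $B$ be a component of $M^{G'}$, with normal representation $V$. Then the action of $G''$ on $B$ is as in Proposition~\ref{base}, and one of the following holds:
\begin{enumerate}
\item[(i)] $\dim V\leq r(\f g')+1$;
\item[(ii)] $G''$ is $\SP(k)$ or $\E_7$, and it has a standard fixed component.
\end{enumerate}
In both cases $G$ has a standard fixed component.
\end{prop}

\Pf By maximality, the action of $G''$ on $B$ satisfies $(*)$. Put $\delta=r(\f g'')-\dim B$. Since $\dim V+\dim B<r(\f g')+r(\f g'')$, we have
\begin{equation}\label{V}
r(\f g')\leq\dim V\leq r(\f g')+\delta-1.
\end{equation}
So $\delta\geq1$, and Proposition~\ref{base} applies. In case (i), Lemma~\ref{rep} gives a standard fixed component.

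If (i) fails, then $\delta\geq3$, and we are in one of the cases~\eqref{defect}. The isotropy group of $G''$ at a principal point of $B$ contains $H'=\SP(k-1)$, $\Spin(9)$ or $\Spin(8)$, respectively. This group acts on $V$ and commutes with $G'$.

Suppose $H'$ acts non-trivially on the multiplicity space $\K^a$ of an irreducible $G'$-module $U$. Removing $a-1$ copies of $U$ leaves a faithful $\f g'$-module, so $(a-1)\dim U<\delta$ by~\eqref{V}. For $H'=\SP(k-1)$, we have $a\geq5$, $4$, $2$ for $\K=\R$, $\C$, $\Q$, and hence $(a-1)\dim U\geq4$. For the spin groups, $a\geq8$ and $(a-1)\dim U\geq14$. Both are contradictions. So $H'$ acts trivially on $V$, and it lies in a principal isotropy group of the non-transitive action of $G''$ on $M$.

For $\F$ this is impossible, since $\f{so}_9\subset\f f_4$ is not admissible. For $\SP(k)$, Corollary~\ref{sphere} gives a fixed point in $\Sigma$. The tangent space there restricts to $\SP(k-1)$ as $\Q^{k-1}$ plus a trivial module, so the normal representation is $\Q^k$. For $\E_7$ we have $n\geq108+r(\f g')+2\geq112$, and Proposition~\ref{fixed} applies. \EPf

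\medskip

The next statement is the theorem of Grove and Searle~\cite{GS2} in the presence of a commuting group. We follow their proof. We write $S(V)$ for the unit sphere of $V$.

\begin{prop}\label{fph}
Let $A\times L$ be a compact connected group acting on a simply connected $M$. Let $N$ be a component of $M^A$ of positive dimension, with normal representation $V\neq0$. Assume $A$ is transitive on $S(V)$. Then the action of $A\times L$ is linear.

More precisely, $M$ is equivariantly diffeomorphic to $S(V\oplus U)/\Gamma$. Here $A$ acts trivially on $U$, an extension $\hat L$ of $L$ by $\Gamma\in\{1,S^1,S^3\}$ acts orthogonally on $V$ and $U$ and commutes with $A$, and $\Gamma$ acts freely on $S(V\oplus U)$.
\end{prop}

\Pf Put $G=A\times L$ and write $S(V)=A/P$. By the structure theorem of~\cite{GS2}, there is a unique $A$-orbit $O=Aq$ at maximal distance from $N$. Moreover, $M$ is the union of the normal disc bundles $D(N)$ and $D(O)$, and all $A$-orbits outside $N\cup O$ are of type $A/P$. The orbit $O$ is $G$-invariant. By averaging the gradient-like field, we can take the decomposition to be $G$-invariant as well.

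Let $U$ be the normal space of $O$ at $q$. The group $A_q$ acts on $S(U)$ with a single orbit type and with quotient $N$, so it is not transitive. It therefore acts freely modulo its kernel~\cite[Chapter~IV]{Br}, and we may take this kernel to be $P$. Put $\Gamma=A_q/P$ and $\hat L=G_q/P$. Then $\hat L/\Gamma=L$.

The list of transitive actions on spheres shows that every $A$-equivariant self-map of $S(V)$ is a linear isometry. The projection of $G_q$ to $A$ normalizes $P$. So $\hat L$ acts linearly on $V$ by right translations of $A/P$, and it acts on $U$ by the slice representation. The subgroup $\Gamma$ acts freely on $S(V\oplus U)$.

The $G$-manifold $M'=S(V\oplus U)/\Gamma$ is the union of disc bundles over $N'=S(U)/\Gamma$ and $O'=S(V)/\Gamma$. The orbit $O'$ has isotropy group $G_q$ and slice representation $U$. So there is an equivariant diffeomorphism $D(O)\to D(O')$. On the boundary it maps $A$-orbits to $A$-orbits. These are the fibers of the normal sphere bundles of $N$ and $N'$, and the map is a linear isometry on each of them. Hence it extends radially to an equivariant diffeomorphism $M\to M'$. Finally, $\Gamma$ is connected because $M$ is simply connected. So $\Gamma$ is trivial or acts by a Hopf action. \EPf

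\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}\label{pf-main}
If $n\geq r(\f g)$, there is nothing to prove, so let $n<r(\f g)$. In particular, $G$ has no fixed point.

If $(*)$ holds, we apply Proposition~\ref{base} and Theorem~\ref{known}(a). Apart from $W^7_{1,1}$, each case satisfies $n\geq m(\f g)$. This follows from Table~1 and from the linear actions of $\E_6\U(1)$ on $S^{53}$ and of $\E_7\SP(1)$ on $S^{111}$.

Otherwise, Proposition~\ref{exist} gives a splitting $G=K\times L$ and a standard fixed component $N$ of $K$, with normal representation $V$. We have $\dim N>0$, since $G$ has no fixed point. If $K$ is transitive on $S(V)$, the action is linear by Proposition~\ref{fph}.

In the four remaining cases, choose a subgroup $D\subset K$ as follows:
\[ \begin{array}{|c|c|c|c|c|}
\hline
K & \F & \E_6 & \E_7 & \E_8\\ \hline
D & \Spin(9) & \Spin(10) & \Spin(11) & \E_7\U(1)\\
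V^D & \R & \C & \Q & \R\\ \hline
\end{array} \]
In each case $V^D$ is a line over the commuting field $\K$ of $V$. Let $Y$ be the component of $M^D$ containing $N$, and let $\tilde Y$ be its universal cover. The group $L$ acts almost effectively on $Y$. Indeed, an element of $L$ acting trivially on $Y$ fixes $N$ and $V^D$ pointwise. It commutes with the irreducible action of $K$ on $V$, so it is trivial on $V$ and hence on $M$.

If $K=\F$ or $\E_8$, a component of the preimage of $N$ is an $L$-invariant totally geodesic hypersurface of $\tilde Y$. It separates $\tilde Y$, and by concavity of the distance function, each side has a unique farthest point. So $L$ has a fixed point in $Y$, and $r(\f l)\leq\dim N+1$. Therefore
\[ m(\f g)\leq r(\f g)-1\leq\dim V+\dim N=n. \]

If $K=\E_6$ or $\E_7$, the centralizer of $D$ in $K$ contains a subgroup $A=\U(1)$ or $\SU(2)$ which is transitive on $S(V^D)$. Proposition~\ref{fph}, applied to $A\times L$, gives $\tilde Y=S(V^D\oplus U)/\Gamma$. The group $\hat L$ acts on $V^D$ by scalars in $\K$. Let it act on $V$ by the same scalars. Then $K\times L$ acts linearly on the CROSS $S(V\oplus U)/\Gamma$, whose dimension is $\dim V+\dim N=n$. This action is almost effective, since $K$ is simple and acts non-trivially, and $L$ acts almost effectively on the subspace $\tilde Y$. Hence $m(\f g)\leq n$. \EPf

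\subsection{Proof of Theorem~\ref{rigid}}
If $(*)$ holds, then by Proposition~\ref{base} the action is transitive, or $(\f g,n)$ is $(\f f_4,25)$ or $(\f e_8,247)$. Theorem~\ref{known} settles all these cases.

Otherwise there are standard fixed components. By Proposition~\ref{fph}, we may assume that all of them belong to factors $\F$ or $\E_8$. Let $K$ be such a factor, and write $G=K\times L$. We saw in subsection~\ref{pf-main} that $L$ has a fixed point. Since $G$ has none, and $K$ has one, $L$ is non-trivial and Proposition~\ref{exist} applies with $G'=L$ and $G''=K$. We are in case (i) of that proposition.

By our assumption, each group $K_i$ given by Lemma~\ref{rep} is $\F$ or $\E_8$. The summands $V_i$ are then of real type and pairwise inequivalent. So $L=\prod K_i$, and the centralizer of $L$ in $\mathsf O(V)$ is finite. Consider a principal point of the $K$-action on $B$. The connected isotropy group of $K$ there is $\Spin(9)$, $\Spin(8)$ or $T^8$, and it acts trivially on $V$. The connected principal isotropy group of $K_i$ on $V_i$ is $\Spin(8)$ or $T^8$. By the slice theorem, $H$ is the product of these groups, so $\rk H=\rk G$. Since $n>24$, the action is linear by Theorem~\ref{known}. \EPf

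\subsection{Proof of Corollary~\ref{grove}}
For $\f g=\f{su}_3\oplus\f{su}_2$, Theorem~\ref{main} and subsection~\ref{example} show that $W^7_{1,1}$ is the only manifold of minimal dimension. For $\f g=\R$, the minimal examples are circle actions on $S^2$, which are linear. In all other cases the minimal dimension is $m(\f g)<r(\f g)$, so Theorem~\ref{rigid} applies. The space $W^{24}$ does not occur, because $m(\f f_4)=16$. \EPf

\end{document}
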